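# SymSETs of self-dualities under maximal gauging: classification, anomalies and obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2d theory with an anomaly-free symmetry $\mathrm{Rep}\,H$ can be invariant under gauging all of it. The corresponding symmetry enriched SymTFTs (SymSETs) have been worked out for Abelian groups and for $\mathrm{Rep}\,H_8$. We determine them for every semisimple Hopf algebra $H$. The bulk symmetry, its Postnikov obstruction and its fractionalization classes are read off from one tensor $\gamma\in H\otimes H$. The spin selection rule is a non-Abelian Gauss sum, and the SPT phases are involutions on simple Hopf–Galois objects. Both depend explicitly on the fractionalization class. In an infinite family, changing the class removes the anomaly while preserving the fusion rules and the Frobenius–Schur indicator of the duality defect. Finally, we construct symmetries that are self-dual under maximal gauging but for which this gauging admits no $\mathbb Z_2$ duality defect.

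## 1 Introduction

Symmetries constrain a quantum field theory before any dynamics is solved, and in two dimensions the finite ones form fusion categories. The oldest non-invertible example is the Kramers–Wannier defect. When the gauged group is finite Abelian, such dualities are understood in closed form. The categories are labeled by a symmetric bicharacter and a sign [2], the defect spins are Gauss sums [4], and the SPT phases are classified in [3].

A theory can also be self-dual under gauging a non-invertible symmetry [5, 6]. If the gauging is maximal, the symmetry is $\mathrm{Rep}\,H$ for a semisimple Hopf algebra $H$, and one adds a single defect $D$ with
$$X\times D=D\times X=d_X\,D,\qquad D\times D=\sum_{X}d_X\,X. \tag{1.1}$$

Lu, Sun and Zhang [1] study these extensions through their SymSETs. Following [7], a SymSET consists of a bulk $\mathbb Z_2$ symmetry with vanishing Postnikov class, a fractionalization class and a discrete torsion. They give a procedure for changing the fractionalization class once the $F$-symbols of one extension are known. For maximal non-invertible gauging they carry it out for $\mathrm{Rep}\,H_8$. They leave open how to obtain the physical consequences from the SymSET data, and how gapped phases change with the class. Here we solve the classification, spin and SPT problems for all maximal gaugings. Non-maximal gaugings are not treated.

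Several earlier works are close to our starting point. Davydov and Runkel [8] construct categories with fusion rules (1.1) from self-dual Hopf algebras and announce a converse. These categories are realized on spin chains in [9]. Liu, Morrison and Penneys [10] relate $\mathbb Z_2$-graded categories to symmetric self-dualities of planar algebras, which at depth two come from Hopf algebras [11]. The existence part of Theorem 1 is due to [8], and its proof below adapts the idea of [10].

General formulas for changing the fractionalization class appear in [12]. General theories of module categories over extensions and equivariantizations appear in [13]. A nonzero Postnikov class in a finite gauge theory was exhibited in [14]. To our knowledge, Theorems 2–5 are new beyond the Abelian and $H_8$ cases.

### 1.1 Summary of the main results

Throughout, $H$ is a finite-dimensional semisimple complex Hopf algebra, $d=\sqrt{\dim H}$, and $G(H)$ is its group of grouplike elements. A *copairing* is a nondegenerate tensor $\gamma=\gamma'\otimes\gamma''\in H\otimes H$ (sum understood) with
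$$(\Delta\otimes\mathrm{id})\gamma=\gamma_{13}\gamma_{23},\qquad(\mathrm{id}\otimes\Delta)\gamma=\gamma_{12}\gamma_{13}. \tag{1.2}$$
Equivalently, it is a Hopf isomorphism $H^*\to H$. It is *symmetric* if $\gamma_{21}=\gamma$. A bulk symmetry *implements a maximal gauging* if its invertible bimodule category has one simple object.

#### Classification and SymSET data

**Theorem 1.** Equivalence classes of $\mathbb Z_2$-graded fusion categories with one odd simple object $D$ correspond bijectively to isomorphism classes of triples $(H,\gamma,\epsilon)$. Here $\gamma$ is a symmetric copairing and $\epsilon=\pm1$ is the Frobenius–Schur (FS) indicator of $D$.

We denote the category by $\mathcal C(H,\gamma,\epsilon)$. Let $O(\gamma)$ be the orbit of $\gamma$ under conjugation by $G(H)\times G(H)$.

**Theorem 2.** Every copairing $\gamma$ defines a bulk symmetry $\rho_\gamma$. Every order-two bulk symmetry implementing a maximal gauging arises this way.

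1. We have $\rho_\gamma=\rho_{\tilde\gamma}$ if and only if $\tilde\gamma\in O(\gamma)$, and $\rho_\gamma^{-1}=\rho_{\gamma_{21}}$.
2. If $\rho_\gamma^2=1$, its Postnikov class vanishes if and only if $O(\gamma)$ contains a symmetric tensor.
3. Let $\gamma$ be symmetric. The Abelian anyons form the stabilizer $\mathbf A\subset G(H)\times G(H)$ of $\gamma$. The fractionalization classes are represented, without repetition, by
$$\gamma_g=(1\otimes g)\,\gamma\,(1\otimes g^{-1}),\qquad [g]\in\frac{\{g:(g,g^{-1})\in\mathbf A\}}{\{a'a^{-1}:(a,a')\in\mathbf A\}}. \tag{1.3}$$

#### Spin selection rules and SPT phases

**Theorem 3.** The simple twist defects of $\mathcal C(H,\gamma,\epsilon)$ are the irreducible pairs $(V,U)$, with $U\in H\otimes\mathrm{End}\,V$ invertible and
$$(\Delta\otimes\mathrm{id})U=U_{23}\,\gamma_{12}^{-1}\,U_{13}. \tag{1.4}$$
Their spins satisfy
$$e^{-4\pi i s}\,\mathrm{id}_V=\frac{\epsilon}{d}\,(\mathrm{tr}_{\rm reg}\otimes\mathrm{id})\,U, \tag{1.5}$$
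where $\mathrm{tr}_{\rm reg}$ is the trace in the regular representation. Replacing $\gamma$ by $\gamma_g$ replaces $U$ by $U(g^{-1}\otimes1)$.

A *Galois object* is a nonzero finite-dimensional $H$-module algebra $R$ for which the map $R\otimes H\to\mathrm{End}\,R$, $x\otimes h\mapsto x\,(h\triangleright\,\cdot\,)$, is bijective. An involutive anti-automorphism of a matrix algebra has *type* $+1$ if it is orthogonal and $-1$ if it is symplectic.

**Theorem 4.** The SPT phases (fiber functors) of $\mathcal C(H,\gamma,\epsilon)$ correspond bijectively to isomorphism classes of pairs $(R,\tau)$. Here $R\cong M_d(\mathbb C)$ is a Galois object, and $\tau$ is an involutive anti-automorphism of type $\epsilon$ with
$$r\,\tau(\tilde r)=\tau(\gamma''\triangleright\tilde r)\,(\gamma'\triangleright r)\qquad\text{for all }r,\tilde r\in R. \tag{1.6}$$
If one anti-automorphism $\tau$ solves (1.6) for $\gamma$, then the solutions for $\gamma_g$ are exactly $\tau\,p\,g^{-1}$ with $p\in\mathrm{Aut}_H(R)$.

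#### Example I: An infinite family

For a family of Hopf algebras of dimension $4|A|$, with $A$ Abelian of odd order, we find all spins and count all SPT phases. For each prime $p\equiv3\pmod 4$ it contains an example of dimension $4p^2$ with two fractionalization classes. At $\epsilon=-1$, one class is anomalous and the other is anomaly-free.

#### Example II: Self-dualities without a $\mathbb Z_2$ SymSET

**Theorem 5.**

(a) For every $k\ge2$ there is a group-theoretical fusion category that is self-dual under maximal gauging, but every bulk symmetry implementing a maximal gauging has order divisible by $2^k$. A $\mathbb Z_{2^k}$-extension containing the duality exists.

(b) There is a group-theoretical fusion category for which an order-two bulk symmetry implements a maximal gauging, but every such symmetry has a nonzero Postnikov class.

In particular, a self-dual semisimple Hopf algebra need not have a symmetric self-duality.

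Section 2 extracts the copairing from the gauging interface. Section 3 proves Theorems 1–4, and Section 4 compares them with the known cases. Sections 5 and 6 contain the two examples.

## 2 Maximal gauging and its interface

### 2.1 Generalities

We write $XY$ for $X\otimes Y$ and suppress associators. We use the following standard results.

- **Reconstruction [15].** A module category with one simple object is a fiber functor $F$. With $H=\mathrm{End}\,F$, the fusion category is $\mathrm{Rep}\,H$, the monoidal automorphisms of $F$ form $G(H)$, and the module endofunctors are the $H$-comodules. Module categories over an indecomposable multifusion category correspond to those over any diagonal component.
- **Galois objects [16].** The assignment $\Phi\mapsto\bigoplus_X\Phi(X)^*\otimes F(X)$ is an equivalence from the groupoid of fiber functors on $\mathrm{Rep}\,H$ to that of Galois objects.
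- **Extensions [7].** Bulk symmetries are invertible bimodule categories, and the autoequivalences of each such bimodule form the group $\mathbf A$. Since $H^4(\mathbb Z_2,\mathbb C^\times)=0$, an order-two symmetry gives an extension exactly when its Postnikov class vanishes. Its fractionalization classes are then its extensions, taken up to discrete torsion and up to equivalences that restrict to the identity on the even part.
- **Twist defects [4].** These are the odd objects of the relative center. Each simple one lifts to two anyons of the full center, whose spins differ by $1/2$.
- **Indicators [17].** Fusion categories of integer dimension have a canonical spherical structure with positive dimensions. Fiber functors preserve it, and hence preserve FS indicators.

### 2.2 The copairing of a gauging interface

A maximal gauging determines a multifusion category $\mathcal M=\bigoplus_{i,j=0,1}\mathcal M_{ij}$, which we call its *context*. The diagonal parts $\mathcal M_{00}$ and $\mathcal M_{11}$ are the symmetries before and after gauging. The parts $\mathcal M_{01}$ and $\mathcal M_{10}$ each have one simple object, the interface $D_0$ and its dual $D_1$.

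The context is the category of module endofunctors of $\mathcal M_{00}\oplus\mathcal M_{01}$. It is pivotal, because it consists of bimodules over the symmetric separable Frobenius algebra $\mathbb 1\oplus H^*$ [18].

For $X\in\mathcal M_{ii}$ put $F_i(X)=\mathrm{Hom}(D_i,XD_i)$. This is a fiber functor with product $e\otimes\tilde e\mapsto(\mathrm{id}\otimes\tilde e)\,e$. Set $H_i=\mathrm{End}\,F_i$. A vertex $f\in F_1(Y)$ can be rotated to
$$f^\flat=(\mathrm{id}_{D_0Y}\otimes\mathrm{ev})(\mathrm{id}\otimes f\otimes\mathrm{id})(\mathrm{coev}\otimes\mathrm{id}):D_0\to D_0Y. \tag{2.1}$$
This does not depend on the choice of the pair $(\mathrm{coev},\mathrm{ev})$.

The two ways of attaching $X$ and $Y$ to the interface are related by a natural linear map. This map is an invertible element $\gamma^{01}=\gamma'\otimes\gamma''\in H_0\otimes H_1$:
$$(\mathrm{id}_X\otimes f^\flat)\,e=(\gamma'e\otimes\mathrm{id}_Y)\,(\gamma''f)^\flat . \tag{2.2}$$
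Exchanging the labels defines $\gamma^{10}\in H_1\otimes H_0$.

**Lemma.**

(a) We have $\gamma^{10}=(\gamma^{01})_{21}$. The tensor $\gamma^{01}$ is nondegenerate and satisfies (1.2).

(b) Isomorphism classes of label-preserving tensor equivalences between two contexts correspond bijectively to Hopf isomorphisms between their algebras $H_0$. The induced maps on $H_0$ and $H_1$ preserve $\gamma^{01}$.

(c) The monoidal automorphisms of $\mathrm{id}_{\mathcal M}$ are scalars $\lambda\in\mathbb C^\times$. They act by $\lambda$ on $D_0$, by $\lambda^{-1}$ on $D_1$, and trivially on the diagonal parts.

*Proof.* (a) The pivotal structure identifies $f$ and $f^\flat$ as one trivalent vertex. It also identifies $\mathrm{Hom}(D_0,XD_0Y)$ and $\mathrm{Hom}(D_1,YD_1X)$ as one space of junctions, with legs $X,D_0,Y,D_1$ in cyclic order. On the left of (2.2), each of $X$ and $Y$ joins the interface leg that precedes it. On the right, each joins the leg that follows it. This description is symmetric in the labels, so $\gamma^{10}=(\gamma^{01})_{21}$.

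Moving $f^\flat$ past a product vertex in two steps gives the first identity in (1.2). The second is the first identity for $\gamma^{10}$.

By (2.2), $\gamma^{01}$ is the $H_0$-comodule structure on $F_1(Y)$ that describes the module endofunctor $-\otimes Y$. The category $\mathcal M_{11}$ consists of all such endofunctors. Hence the induced map $H_0^*\to H_1$ is bijective.

(b) The context is determined by the pair $(\mathcal M_{00},F_0)$, so the first claim is Tannaka reconstruction. The second holds because (2.2) involves no choices.

(c) An automorphism acts on $D_0$ and $D_1$ by scalars. Their product is $1$, because $D_0D_1$ contains a unit object. Every diagonal simple object occurs in $D_0D_1$ or $D_1D_0$, so it is acted on trivially. ∎

## 3 SymSETs of maximal gaugings

### 3.1 Classification

Call a tensor autoequivalence $\varphi$ of $\mathcal M$ a *swap* if it exchanges the labels. It induces $\varphi_0:H_0\to H_1$ and $\varphi_1:H_1\to H_0$ with $(\varphi_0\otimes\varphi_1)\gamma^{01}=\gamma^{10}$. By the Lemma,
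$$\varphi\longmapsto\gamma_\varphi=(\mathrm{id}\otimes\varphi_1)\gamma^{01} \tag{3.1}$$
is a bijection from isomorphism classes of swaps to copairings of $H=H_0$. Moreover,
$$(\gamma_\varphi)_{21}=(\varphi_1\otimes\mathrm{id})\gamma^{10}=(\varphi_1\varphi_0\otimes\mathrm{id})\gamma_\varphi .$$
Thus $\varphi^2\cong\mathrm{id}$ exactly when $\gamma_\varphi$ is symmetric.

To obtain a $\mathbb Z_2$-action we need an isomorphism $\mu:\varphi^2\to\mathrm{id}$ with $\varphi(\mu)=\mu_\varphi$. For any $\mu$, the two sides differ by a scalar. Since $\varphi$ inverts scalars, rescaling $\mu$ by $\lambda$ changes this ratio by $\lambda^{\pm2}$. So there are exactly two solutions, $\pm\mu$.

The equivariant objects for such an action form a graded fusion category with even part $\mathrm{Rep}\,H$ and one odd simple object. Conversely, such a category $\mathcal C=\mathcal C_0\oplus\mathcal C_1$ gives the context $\mathcal M_{ij}=\mathcal C_{i+j}$ with its tautological swap. These constructions are mutually inverse. Indeed, an equivariant object is determined by its first row, and taking its $(i,j)$ entries recovers $\mathcal M$ equivariantly.

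Hence $\mathcal C$ determines $(H,\gamma)$, where $\gamma$ is the associator (2.2), and each symmetric pair comes from at most two categories. Stacking the nontrivial discrete torsion multiplies associators of three odd objects by $-1$. This flips $\epsilon$. It preserves $\gamma$, because in (2.1) the sign cancels against the rescaling of $\mathrm{ev}$. Therefore the two solutions $\pm\mu$ give the two values of $\epsilon$. This proves Theorem 1.

### 3.2 Bulk symmetries and fractionalization classes

For a copairing $\gamma=\gamma_\varphi$, use $\varphi$ to regard $\mathcal M_{01}$ as an invertible $\mathrm{Rep}\,H$-bimodule category $M_\gamma$. Both actions are given by the forgetful functor, and the middle associator is $\gamma$. This defines $\rho_\gamma$. The inverse bimodule is $\mathcal M_{10}$, which is $M_{\gamma_{21}}$ by part (a) of the Lemma.

Conversely, suppose an invertible bimodule with one simple object is its own inverse. Then the two fiber functors $F_0$ and $F_1$ of its context are isomorphic. Identifying them presents the bimodule as some $M_\gamma$.

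An equivalence $M_\gamma\to M_{\tilde\gamma}$ has the identity as its underlying functor. Its left and right module structures are grouplike elements $a$ and $a'$. They are compatible exactly when
$$\tilde\gamma\,(a\otimes a')=(a\otimes a')\,\gamma .$$
This proves part 1 of Theorem 2 and identifies $\mathbf A$ with the stabilizer.

Now take an extension with bulk symmetry $\rho_\gamma$, and identify its fiber functor with the forgetful functor. Section 3.1 then produces a symmetric element of $O(\gamma)$, and every symmetric element occurs. A different identification conjugates the element by $k\otimes k$ with $k\in G(H)$. If two extensions give the same element and the same $\epsilon$, the equivalence between them induces the identity on $H$, and so on $\mathrm{Rep}\,H$. Therefore
$$\{\text{fractionalization classes}\}=\{\text{symmetric elements of }O(\gamma)\}\big/\,G(H)_{\rm diag}. \tag{3.2}$$
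This proves part 2.

For part 3, first note that $\mathbf A$ is central in $G(H)\times G(H)$. By nondegeneracy, every $x\in G(H)$ equals $(\mathrm{id}\otimes\delta)\gamma$ for an algebra character $\delta$. Applying $\mathrm{id}\otimes\delta$ to $(a\otimes a')\gamma=\gamma(a\otimes a')$ gives $ax=xa$. The same argument applies to $a'$.

Let $\gamma$ be symmetric, so that $\mathbf A$ is stable under exchanging the factors. Every element of $O(\gamma)$ is diagonally conjugate to some $\gamma_g$. This tensor is symmetric exactly when $(g,g^{-1})\in\mathbf A$. Finally, $k\otimes k$ conjugates $\gamma_g$ to $\gamma_{\tilde g}$ exactly when $(k,\tilde g^{-1}kg)=(a,a')$ lies in $\mathbf A$. By centrality this means $g=\tilde g\,a'a^{-1}$, which gives (1.3).

### 3.3 The spin selection rules

Write a twist defect as $\sigma=V\otimes D$ with $V=\mathrm{Hom}(D,\sigma)$. By naturality, its half-braiding $c_X:\sigma X\to X\sigma$ with the even lines is an invertible element $U=U'\otimes U''\in H\otimes\mathrm{End}\,V$:
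$$c_X\,(v\otimes\mathrm{id}_X)\,f^\flat=(\mathrm{id}_X\otimes U''v)\,U'f,\qquad f\in F(X). \tag{3.3}$$

The rotation of the product of $f\in F(X)$ and $\tilde f\in F(Y)$ is $(f^\flat\otimes\mathrm{id})\tilde f^\flat$. Evaluate the hexagon $c_{XY}=(\mathrm{id}\otimes c_Y)(c_X\otimes\mathrm{id})$ on it. Braiding $X$ gives $U_{13}$, exchanging the two vertices by (2.2) gives $\gamma_{12}^{-1}$, and braiding $Y$ gives $U_{23}$. This is (1.4).

Substitution shows that $U(g^{-1}\otimes1)$ solves (1.4) for $\gamma_g$ exactly when $U$ solves it for $\gamma$.

To find the spin, choose $\cup:\mathbb 1\to DD$ and $\cap:DD\to\mathbb 1$ with $(\mathrm{id}\otimes\cap)(\cup\otimes\mathrm{id})=\mathrm{id}$. Rotating either one multiplies it by $\epsilon$, and $\cap\cup=\epsilon d$. The vertex $f_1=\mathrm{id}_D\otimes\cup\in F(DD)$ has $f_1^\flat=\cup\otimes\mathrm{id}_D$.

Decompose $\mathrm{id}_{DD}=\sum_{X,i}a_{X,i}b_{X,i}$ with $b_{X,i}a_{X,j}=\delta_{ij}\mathrm{id}_X$. The vectors $(b_{X,i}\otimes\mathrm{id})f_1$ form a basis of $F(X)$. Pairing them with $(\mathrm{id}\otimes\cap)(a_{X,j}\otimes\mathrm{id})$ gives $\epsilon$ times the partial trace of $a_{X,j}b_{X,i}$, which is $\epsilon\,\delta_{ij}\,d_X/d$. Hence, for $h\in H$,
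$$(\mathrm{id}\otimes\cap)(hf_1)=\frac\epsilon d\sum_Xd_X\,\mathrm{tr}_X(h)=\frac\epsilon d\,\mathrm{tr}_{\rm reg}(h). \tag{3.4}$$

Now lift a simple $\sigma$ to an anyon of spin $s$, so that $c_D$ is defined. Take $X=DD$ and $f=f_1$ in (3.3), and compose with $\mathrm{id}_{DD}\otimes w$, where $w:\sigma\to D$. Then (3.4) gives
$$\frac\epsilon d\,w\big[(\mathrm{tr}_{\rm reg}\otimes\mathrm{id})U\big]v=\big(\mathrm{id}\otimes[\cap(\mathrm{id}\otimes w)c_D]\big)\big([c_D(v\otimes\mathrm{id})\cup]\otimes\mathrm{id}\big).$$
Each bracket on the right contains one curl of $\sigma$ and one rotation:
$$c_D(v\otimes\mathrm{id})\cup=\epsilon e^{-2\pi is}(\mathrm{id}\otimes v)\cup,\qquad\cap(\mathrm{id}\otimes w)c_D=\epsilon e^{-2\pi is}\cap(w\otimes\mathrm{id}).$$
The right side is therefore $e^{-4\pi is}\,wv$. This proves Theorem 3.

### 3.4 SPT phases

Let $\mathcal V$ be the context of the trivial Hopf algebra. A fiber functor on $\mathcal C$ is the same as a graded tensor functor to $\mathrm{Vec}_{\mathbb Z_2}$. By Section 3.1, this is a $\mathbb Z_2$-equivariant, label-preserving tensor functor $\Phi:\mathcal M\to\mathcal V$.

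#### Functors without equivariance

The restriction of $\Phi$ to $\mathcal M_{ii}$ has Galois object $R_i=\bigoplus_X\Phi(X)^*\otimes F_i(X)$. The element $\alpha\otimes e$ acts on $W_i=\Phi(D_i)$ from the right, by $(\alpha\otimes\mathrm{id})\Phi(e)$.

Conversely, a fiber functor on $\mathcal M_{00}$ is a module category $\mathcal N_0$ with one simple object. It extends uniquely to an $\mathcal M$-module category $\mathcal N_0\oplus\mathcal N_1$, where
$$\mathcal N_1=\mathrm{Fun}_{\mathcal M_{00}}(\mathcal M_{01},\mathcal N_0).$$
Such a module functor is a vector space $W$ with natural multiplicative maps $F_0(X)\otimes W\to\Phi(X)\otimes W$, that is, a right $R_0$-module.

So $\Phi$ exists exactly when $R_0$ is a matrix algebra, and then $R_i=\mathrm{End}(W_i)^{\rm op}$. Isomorphisms of Galois objects lift to isomorphisms of the functors $\Phi$, uniquely up to the scalars in part (c) of the Lemma.

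The spaces $W_0$ and $W_1$ are dual, so transposition is an anti-isomorphism $T:R_1\to R_0$. By (2.1), $T(\alpha\otimes f)=(\mathrm{id}\otimes\alpha)\Phi(f^\flat)$. Applying $\Phi$ to (2.2) gives
$$r\,T(r_1)=T\big((\gamma^{01})''\triangleright r_1\big)\,\big((\gamma^{01})'\triangleright r\big),\qquad r\in R_0,\ r_1\in R_1. \tag{3.5}$$

This relation determines the $H_1$-action. Indeed, by the Galois property the operator $r\mapsto rT(r_1)$ has a unique expression as an element of $R_0\otimes H_0$. Nondegeneracy of $\gamma^{01}$ then fixes $T(k\triangleright r_1)$ for every $k\in H_1$.

#### Imposing equivariance

For a fiber functor on $\mathcal C$ we have $R_0=R_1=R$. The map $\tau=T$ is the adjoint with respect to the bilinear form $\Phi(\cap)$. This form has symmetry sign $\epsilon$, and (3.5) becomes (1.6).

Conversely, take a pair $(R,\tau)$ and let $\Phi$ be the functor with $R_0=R$. Put $j=T^{-1}\tau:R_0\to R_1$. Comparing (1.6) with (3.5), the uniqueness just shown gives
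$$j(\varphi_1(k)\triangleright r)=k\triangleright j(r).$$
Thus $j$ comes from an isomorphism $\nu$ between $\Phi$ and its conjugate by the swaps, unique up to a scalar.

On $D_1$, the map $\nu$ is the inverse transpose of its value on $D_0$. It therefore induces $TjT:R_1\to R_0$. Applying $\nu$ twice and then $\mu$ gives an automorphism of $\Phi$ that induces $TjTj=\tau^2=1$ on $R_0$. This automorphism is thus a scalar $\zeta$.

It acts by $\zeta$ on $W_0$ and by $\zeta^{-1}$ on $W_1$. These two maps are conjugate under $\nu$, because $\varphi(\mu)=\mu_\varphi$. Hence $\zeta=\pm1$. Equivariance means $\zeta=1$, which holds for exactly one of $\pm\mu$. By the forward direction, that choice is the one for which $\epsilon$ equals the type of $\tau$.

Rescaling $\nu$ by $\lambda$ is undone by the automorphism $\sqrt\lambda$ of $\Phi$, or by its inverse. So isomorphism classes of equivariant functors correspond exactly to isomorphism classes of pairs.

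Finally, uniqueness in (3.5) shows that any two anti-automorphisms solving (1.6) differ by an element of $\mathrm{Aut}_H(R)$. Composing with such an element preserves (1.6). Substitution shows that $\tau g^{-1}$ solves the equation for $\gamma_g$ exactly when $\tau$ solves it for $\gamma$. This proves Theorem 4.

## 4 Example 0: Abelian groups and $\mathrm{Rep}\,H_8$

For $H=\mathbb C^A$, a copairing is a nondegenerate bicharacter $\chi$. Conjugation is trivial, so the fractionalization class is unique. Equation (1.5) is the Gauss sum of [4]. The Galois objects are twisted group algebras, and (1.6) reads $v_x\tau(v_y)=\chi(x,y)\tau(v_y)v_x$. This recovers the criterion of [3].

The category $\mathrm{Rep}\,H_8$ has a unique fiber functor [3], and $\mathrm{Aut}\,H_8\cong\mathbb Z_2^2$ [19]. So there are four copairings and at most eight categories. The eight categories found in [5] attain this bound, so all four copairings are symmetric. Conjugation by a non-central grouplike element groups them into two orbits of size two. Theorem 2 then gives two bulk symmetries with two fractionalization classes each, in agreement with [1].

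## 5 Example I: An infinite family

### 5.1 Fractionalization classes

Let $A$ be an Abelian group of odd order and $\kappa$ an involutive automorphism of $A$. Let $\chi$ be a $\kappa$-invariant nondegenerate symmetric bicharacter, and set $\chi_\kappa(x,y)=\chi(x,\kappa y)$.

Form $K=A\rtimes\langle t\rangle$, where $t^2=1$ and $t$ acts by $\kappa$. Let $H=\mathbb C^K\rtimes\langle a\rangle$, where $a$ is grouplike, $a^2=1$ and $a\,\delta_{xt^i}\,a=\delta_{(\kappa x)t^i}$. Define
$$\gamma_\chi=\sum_{x,y\in A}\ \sum_{i,j\in\mathbb Z_2}\chi(x,y)\;\delta_{xt^i}a^j\otimes\delta_{yt^j}a^i . \tag{5.1}$$
This tensor is symmetric and nondegenerate. The identities (1.2) reduce to $\chi(x+\kappa^i\tilde x,y)=\chi(x,y)\chi(\tilde x,\kappa^iy)$, which holds.

The group $G(H)$ is generated by $a$ and the characters of $K$, and the latter are central in $H$. Conjugating either leg by $a$ exchanges $\gamma_\chi$ and $\gamma_{\chi_\kappa}$. For $\kappa\ne1$ there are therefore exactly two fractionalization classes, and changing the class exchanges $\chi$ and $\chi_\kappa$.

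### 5.2 The spin selection rules

Insert the one-dimensional ansatz $U=\sum_{x,i}u_i(x)\,\delta_{xt^i}a^i$ into (1.4). The equation becomes
$$u_{i+j}(x+\kappa^iy)=\frac{u_i(\kappa^jx)\,u_j(y)}{\chi(x,\kappa^iy)}.$$
It is solved by $u_i(x)=c^iu(\kappa^ix)$, where $c=\pm1$ and $u$ *refines* $\chi$, meaning $u(x+y)=u(x)u(y)/\chi(x,y)$. This gives $2|A|$ solutions.

The corresponding solutions for $\chi_\kappa$, multiplied by $a$, give $2|A|$ more. Together they saturate the total dimension of the twist defects, $\sum(\dim V)^2=\dim H$.

We have $\mathrm{tr}_{\rm reg}(\delta_ka^j)=2\delta_{j,0}$ and $d=2\sqrt{|A|}$. With $\mathcal G(u)=|A|^{-1/2}\sum_xu(x)$, the complete rule is
$$e^{-4\pi is}\in\{\epsilon\,\mathcal G(u):u\text{ refines }\chi\}\cup\{\pm\mathcal G(u):u\text{ refines }\chi_\kappa\}. \tag{5.2}$$

### 5.3 SPT phases

#### The simple Galois objects

A Galois object is a strongly $K$-graded algebra with two-dimensional components. Its identity component is spanned by two orthogonal idempotents exchanged by $a$. The components are invertible bimodules over the identity component, so $K$ permutes these idempotents.

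The odd-order subgroup $A$ fixes them. If $R$ is simple, then $t$ must exchange them, since otherwise they would be central. Each corner algebra is then a simple twisted group algebra of $A$. Choosing matrix units with $a(e_{01})=e_{10}$, we get
$$R=\mathbb C^\beta[A]\otimes M_2(\mathbb C),\qquad\deg(v_xe_{ij})=t^ixt^j,\qquad a(v_xe_{ij})=v_xe_{i+1,j+1}.$$
Here $v_xv_y=\beta(x,y)^{1/2}v_{x+y}$, with $\beta$ nondegenerate and alternating. A character of $A$ cannot appear in the action of $a$, because $a^2=1$ and $|A|$ is odd.

Each such $R$ is Galois. The image of $R\otimes H$ in $\mathrm{End}\,R$ is a subalgebra that contains the projections onto the lines $\mathbb C\,v_xe_{ij}$ and permutes these lines transitively.

#### The involutions

For $r$ of degree $xt^i$ and $\tilde r$ of degree $yt^j$, equation (1.6) reads
$$r\,\tau(\tilde r)=\chi(x,\kappa^{i+j}y)\;\tau(a^i\tilde r)\;a^j(r). \tag{5.3}$$
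Put $z=e_{00}-e_{11}$ and $w=e_{01}+e_{10}$. Taking $\tilde r=z$ and $\tilde r=w$ gives
$$\tau(z)=(-1)^kz,\qquad\tau(w)=\eta w,\qquad k\in\mathbb Z_2,\ \eta=\pm1.$$
So $\tau=\tau_0\otimes\tau_1$, with $\tau_1(e_{mn})=\eta^{m+n}e_{n+k,m+k}$. The involution $\tau_1$ is symplectic for $(k,\eta)=(1,-1)$ and orthogonal otherwise.

Substitute $r=v_xe_{lq}$ and $\tilde r=v_ye_{mn}$ in (5.3). Both sides vanish unless $q=n+k$, and then the equation reduces to
$$v_x\,\tau_0(v_y)=\chi(x,\kappa^ky)\,\tau_0(v_y)\,v_x .$$
Thus $\tau_0(v_y)\propto v_{\iota y}$ for an involution $\iota$ of $A$ with $\beta(x,y)=\chi(x,\kappa^k\iota y)$. This $\beta$ is alternating exactly when both eigenspaces of $\iota$ are isotropic for $\chi$ (if $k=0$) or for $\chi_\kappa$ (if $k=1$).

Conversely, every such $\iota$ gives a solution $\tau_0(v_y)=v_{\iota y}$. It is orthogonal, since its trace is positive. Any other solution with the same $\iota$ differs by a character $c$ with $c(y)c(\iota y)=1$. Rescaling $v_y$ by $c(y)^{-1/2}$ removes this character.

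Isomorphisms of pairs preserve $z$ and $w$ up to sign, so they preserve $(k,\eta)$. Those that fix the two idempotents preserve $\iota$. Those that exchange them conjugate $\iota$ by $\kappa$.

Let $m(\chi)$ be the number of $\kappa$-orbits of ordered decompositions $A=A_+\oplus A_-$ into $\chi$-isotropic subgroups. The numbers of SPT phases of $\mathcal C(H,\gamma_\chi,\pm1)$ are then
$$n_+=2\,m(\chi)+m(\chi_\kappa),\qquad n_-=m(\chi_\kappa). \tag{5.4}$$
For trivial $A$ this gives $3$ and $1$, the known counts for $\mathrm{Rep}\,D_8$ and $\mathrm{Rep}\,Q_8$.

Now take $A=\mathbb Z_p^2$ with $p\equiv3\pmod4$ prime, $\kappa=\mathrm{diag}(1,-1)$, and $\chi(x,y)=e^{2\pi i(x_1y_1-x_2y_2)/p}$. The form $\chi$ has two isotropic lines, which $\kappa$ exchanges. The form $\chi_\kappa$ has none. The SPT counts are:

| Fractionalization class | $\epsilon=+1$ | $\epsilon=-1$ |
|---|---|---|
| $\gamma_\chi$ | 2 | 0 |
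| $\gamma_{\chi_\kappa}$ | 1 | 1 |

All four categories have the same fusion rules and the same bulk symmetry. At $\epsilon=-1$, the fractionalization class decides the anomaly.

## 6 Example II: Self-dualities without a $\mathbb Z_2$ SymSET

For $P\subset\Gamma$, let $\mathcal C(\Gamma;P)$ be the category of $\mathbb C[P]$-bimodules in $\mathrm{Vec}_\Gamma$. Passing to $\mathbb C[P]$-bimodules identifies the invertible bimodule categories and the graded extensions of $\mathrm{Vec}_\Gamma$ with those of $\mathcal C(\Gamma;P)$ [7].

By [20], an invertible $\mathrm{Vec}_\Gamma$-bimodule category has the cosets of a normal Abelian subgroup $B$ as its simple objects. If $B=1$, it comes from an automorphism $\alpha$ of $\Gamma$ together with a 2-cocycle. Its image over $\mathcal C(\Gamma;P)$ then has at least one simple object for each double coset in $P\backslash\Gamma/\alpha(P)$. If $\Gamma=P\,\alpha(P)$ is an exact factorization, there is exactly one.

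### 6.1 Dualities of arbitrarily high minimal order

Let $n=2^k\ge4$. For $v\in\mathbb Z_n$, let $N_v=A_5\times A_5$, and put $N=\prod_vN_v$. Define commuting involutions $b_v$ of $N$ as follows:

- $b_v$ exchanges the two factors of $N_v$;
- $b_v$ conjugates both factors of $N_{v-1}$ by the transposition $(12)$;
- $b_v$ fixes the remaining factors.

Set $E=\langle b_v\rangle\cong\mathbb Z_2^n$ and $\Gamma=N\rtimes E$. Let $\vartheta$ be the shift $v\mapsto v+1$, and let $P=\langle N_v,b_v:v\text{ even}\rangle$.

We have $P\cap\vartheta(P)=1$ and $|P|^2=|\Gamma|$. So the degree-one part of the $\mathbb Z_n$-extension $\mathcal C(\Gamma\rtimes\langle\vartheta\rangle;P)$ has one simple object. Thus $\mathcal C(\Gamma;P)$ is self-dual under maximal gauging.

The group $E$ permutes the simple factors of $N$ faithfully, so $N$ has trivial centralizer. Hence $\Gamma$ has no nontrivial normal Abelian subgroup, and the $N_v$ are its minimal normal subgroups. Every automorphism $\alpha$ therefore permutes the $N_v$, by some permutation $\pi$.

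We claim that $\pi$ is a rotation. Let $\psi_v$ be the basis of characters of $E=\Gamma/N$ dual to the $b_v$. The character $\psi_v$ records whether the two factors of $N_v$ are exchanged, so $\alpha$ permutes the $\psi_v$ according to $\pi$. The basis characters that vanish on the kernel of $E\to\mathrm{Out}(N_v)$ are exactly $\psi_v$ and $\psi_{v+1}$. It follows that $\pi(v+1)=\pi(v)+1$.

The rotation number is therefore a homomorphism $\mathrm{rot}:\mathrm{Out}(\Gamma)\to\mathbb Z_n$. Since $B=1$ for every invertible bimodule, it defines a homomorphism on the whole group of bulk symmetries.

A maximal gauging requires $P\alpha(P)=\Gamma$, and hence $P\cap\alpha(P)=1$. If $\mathrm{rot}(\alpha)$ were even, this intersection would contain $N_0$. So $\mathrm{rot}(\alpha)$ is odd, and the order of the bulk symmetry is divisible by $n$. This proves Theorem 5(a).

Since $\vartheta^{-1}(P)=\vartheta(P)$, the degree $\pm1$ components define isomorphic fiber functors. As in Section 3.2, the associated Hopf algebra then has a copairing. By Theorem 1, it has no symmetric one.

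### 6.2 An unavoidable Postnikov obstruction

Take $n=4$ and define
$$\Gamma'=(\Gamma\rtimes\langle c\rangle)\times\langle z\rangle,\qquad P'=P\rtimes\langle c\rangle,$$
where $c^2=z^2=1$ and $c$ acts as $\vartheta^2$. Extend $\vartheta$ to $\Gamma'$ by $c\mapsto cz$ and $z\mapsto z$.

Then $P'\cap\vartheta(P')=1$ and $|P'|^2=|\Gamma'|$. Also, $\vartheta^2$ is conjugation by $c$, which is trivial as a bulk symmetry. So $\vartheta$ is an order-two bulk symmetry implementing a maximal gauging of $\mathcal C(\Gamma';P')$.

The rotation number remains defined on $\mathrm{Aut}(\Gamma')$. Two simple factors of $N$ lie in the same $N_v$ exactly when some element of $\Gamma'$ exchanges them and normalizes the other six. Automorphisms therefore permute the $N_v$. They preserve the common normalizer $\Gamma\times\langle z\rangle$ of the $N_v$ and the center $\langle z\rangle$, so they act on $\Gamma$.

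Suppose that $\mathcal C(\Gamma';P')$ had a $\mathbb Z_2$-extension with one odd simple object $D$. Consider the corresponding extension of $\mathrm{Vec}_{\Gamma'}$. The centralizer of $N$ in $\Gamma'$ is $\langle z\rangle$, so $B$ is either $\langle z\rangle$ or trivial.

**Case $B=\langle z\rangle$.** All odd simple objects have dimension $\sqrt2$. But the object underlying $D$ has the integer dimension $|P'|\,d_D=|P'|^2$. This is impossible.

**Case $B=1$.** The extension is pointed, with a group $\tilde\Gamma\supset\Gamma'$ of index two. The odd coset is a single $P'$-double coset of size $|P'|^2$. Hence
$$P'\cap yP'y^{-1}=1\qquad\text{for every odd }y. \tag{6.1}$$
Choose an odd $y$ and write $y^{-1}=p\,y\,\tilde p$ with $p,\tilde p\in P'$. The element $x=yp$ satisfies $x^2=\tilde p^{-1}p\in P'$. Since $x^2$ commutes with $x$, equation (6.1) gives $x^2=1$.

Equation (6.1) also forces conjugation by $x$ to have odd rotation number, as in Section 6.1. But an odd element of $\mathbb Z_4$ has order four, which contradicts $x^2=1$.

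So no such extension exists. The Postnikov class is the only obstruction for $\mathbb Z_2$, so it is nonzero for every order-two symmetry implementing a maximal gauging. This proves Theorem 5(b).

## References

1. D.-C. Lu, Z. Sun, Z. Zhang, *SymSETs and self-dualities under gauging non-invertible symmetries*, arXiv:2501.07787.
2. D. Tambara, S. Yamagami, J. Algebra 209 (1998) 692.
3. D. Tambara, Israel J. Math. 118 (2000) 29.
4. S. Gelaki, D. Naidu, D. Nikshych, *Centers of graded fusion categories*, arXiv:0905.3117.
5. Y. Choi, D.-C. Lu, Z. Sun, *Self-duality under gauging a non-invertible symmetry*, arXiv:2310.19867.
6. O. Diatlyk, C. Luo, Y. Wang, Q. Weller, arXiv:2311.17044; A. Perez-Lona, D. Robbins, E. Sharpe, T. Vandermeulen, X. Yu, arXiv:2311.16230.
7. P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, arXiv:0909.3140; A. Davydov, D. Nikshych, arXiv:2006.08022.
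8. A. Davydov, I. Runkel, *$\mathbb Z/2\mathbb Z$-extensions of Hopf algebra module categories by their base categories*, arXiv:1207.3611.
9. D.-C. Lu, A. Chatterjee, N. Tantivasadakarn, *Generalized Kramers–Wannier self-duality in Hopf-Ising models*, arXiv:2602.10183.
10. Z. Liu, S. Morrison, D. Penneys, *Lifting shadings on symmetrically self-dual subfactor planar algebras*, arXiv:1709.05023.
11. V. Kodiyalam, V. S. Sunder, *The planar algebra of a semisimple and cosemisimple Hopf algebra*, arXiv:math/0506153.
12. D. Aasen, P. Bonderson, C. Knapp, *Torsorial actions on $G$-crossed braided tensor categories* (2021); C. Delaney, C. Galindo, J. Plavnik, E. Rowell, Q. Zhang, *$G$-crossed braided zesting* (2022).
13. E. Meir, E. Musicantov, *Module categories over graded fusion categories*, J. Pure Appl. Algebra 216 (2012); C. Galindo, C. Gallego, Y. Morales, arXiv:2607.10525.
14. L. Fidkowski, A. Vishwanath, *Realizing anomalous anyonic symmetries at the surfaces of three-dimensional gauge theories*, Phys. Rev. B 96 (2017) 045131.
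15. P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS (2015), Chapters 5 and 7.
16. K.-H. Ulbrich, *Fibre functors of finite dimensional comodules*, Manuscripta Math. 65 (1989) 39.
17. P. Etingof, D. Nikshych, V. Ostrik, Ann. of Math. 162 (2005) 581; S.-H. Ng, P. Schauenburg, *Higher Frobenius–Schur indicators for pivotal categories*, Contemp. Math. 441 (2007).
18. N. Carqueville, I. Runkel, *Orbifold completion of defect bicategories*, arXiv:1210.6363.
19. D. Sage, M. Vega, *Twisted Frobenius–Schur indicators for Hopf algebras*, J. Algebra 354 (2012).
20. D. Naidu, *Categorical Morita equivalence for group-theoretical categories*, Comm. Algebra 35 (2007) 3544.
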